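\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Example}[Theorem]{Example}

\newcommand{\g}{\mathfrak{g}}
\newcommand{\n}{\mathfrak{n}}
\newcommand{\bfa}{\mathbf{a}}
\newcommand{\bfb}{\mathbf{b}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\im}{\operatorname{im}}

\begin{document}

\title{An elementary approach to Dyck path bounds on root multiplicities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Tingley's upper bounds on root multiplicities for rank two symmetric Kac-Moody algebras. The original proof uses crystals, quiver varieties and Harder-Narasimhan filtrations. This one uses only the PBW theorem and the representation theory of $\mathfrak{sl}_2$. It gives slightly sharper bounds, and it also applies to non-primitive roots and to non-symmetric types.
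\end{abstract}

\maketitle

\section{Introduction}

A Kac-Moody algebra \cite{Kac} is graded by its root lattice. In finite and affine type the dimensions of the graded pieces are small and completely known. In indefinite type these dimensions, the root multiplicities, can be very large, and they are poorly understood even in rank two.

They can be computed from the formulas of Berman and Moody \cite{BM} and of Peterson \cite{Pet}, and \cite{CFL} surveys what is known. In rank two there is a formula of Kang and Melville \cite{KM}, which Kang, Lee and Lee \cite{KLL} turned into a signed count of Dyck paths. Such formulas involve a lot of cancellation, so direct combinatorial bounds are of interest.

Tingley \cite{Tin} found a particularly simple one. Consider the Cartan matrix
\begin{equation}\label{eq:cartan}
\begin{pmatrix} 2&-r\\ -r&2\end{pmatrix},\qquad r\geq 3,
\end{equation}
and a positive imaginary root $n\alpha_0+m\alpha_1$ with $\gcd(m,n)=1$. Its multiplicity is at most the number of rational Dyck paths from $(0,0)$ to $(n,m)$ in which each edge is at most
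\[
\lambda=\frac{r+\sqrt{r^2-4}}{2}
\]
times as long as the edge before it. His proof identifies the multiplicity with a number of stable irreducible components of a quiver variety, and then labels those components by string data. It rests on Kashiwara and Saito's geometric construction of the crystal $B(-\infty)$ \cite{KS}, and on Baumann, Kamnitzer and Tingley's analysis of generic Harder-Narasimhan filtrations \cite{BKT}. Chan and Tingley \cite{CT} use the same method in rank three.

Here we prove the bound inside the enveloping algebra, with none of that machinery. There are two ingredients.
\begin{enumerate}
\item By the PBW theorem, the root space embeds in a cyclic module whose weights all lie on one side of the diagonal. A greedy choice of monomials gives a basis of the relevant weight space, indexed by lattice paths.
\item By $\mathfrak{sl}_2$ theory, a constraint on what can follow one corner of such a path reflects to a constraint on what can follow the next corner.
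\end{enumerate}
Starting from the Dyck condition and reflecting repeatedly, we find that the edge lengths satisfy $a_{k+1}\leq\mu_ka_k$, where $\mu_1=n/m$ and $\mu_{k+1}=r-1/\mu_k$. The number $\lambda$ appears as a fixed point of this recursion, and every $\mu_k$ is less than $\lambda$.

Theorem \ref{th:ratio} contains the bound of \cite[Theorem 4.3]{Tin}, and Theorem \ref{th:more} contains its refinement \cite[Theorem 4.9]{Tin}. Neither needs $m$ and $n$ to be coprime. Those two theorems of Tingley also assert that the inequalities hold for stable components and stable modules. We prove this as Theorem \ref{th:geom}, but the multiplicity bounds do not depend on it.

Several of the ideas have earlier sources. Discarding monomials that are combinations of larger ones is a Gr\"obner basis technique, applied to enveloping algebras by Lalonde and Ram \cite{LR}. We take the word ``essential'' from \cite{FFL}, where such monomials are related to string data in finite type. Splitting the PBW basis by slope is the algebraic counterpart of the counting arguments in \cite{BKT} and \cite[Corollary 2.12]{TW}. The statement of Lemma \ref{lem:reflect} is modeled on \cite[Lemma 4.2]{Tin}, which concerns preprojective modules, and the short arguments in \S\ref{ss:more} and \S\ref{sec:quiver} are adapted from that paper. What we add is that the reflection step already holds in any module over the positive part of the enveloping algebra, which makes the geometry unnecessary. We also add the induction that gives the constants $\mu_k$.

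In \S\ref{sec:background} we fix notation. In \S\ref{sec:PBW} we set up the two ingredients, and in \S\ref{sec:bounds} we deduce the bounds. In \S\ref{sec:quiver} we treat stable modules and components. In \S\ref{sec:variations} we give two variations on the argument.

\section{Background}\label{sec:background}

\subsection{Kac-Moody algebras}
Let $\g$ be the complex Kac-Moody algebra with Cartan matrix \eqref{eq:cartan}, Chevalley generators $E_i,F_i,H_i$ and simple roots $\alpha_i$, for $i\in\{0,1\}$. \emph{Subscripts on $E$, $F$, $H$ and $\alpha$ are read modulo $2$.} Let $Q_+=\mathbb Z_{\geq0}\alpha_0+\mathbb Z_{\geq0}\alpha_1$ and $m_\gamma=\dim\g_\gamma$. The bilinear form is given by $\langle\alpha_i,\alpha_i\rangle=2$ and $\langle\alpha_0,\alpha_1\rangle=-r$.

Let $\n$ be the sum of the positive root spaces and let $U=U(\n)$. This is a $Q_+$-graded algebra generated by $E_0$ and $E_1$, and the Serre relations $\ad_{E_i}^{r+1}E_j=0$ hold for $i\neq j$. We set $U_\gamma=0$ for $\gamma\notin Q_+$. We use three textbook facts. The first two are forms of the PBW theorem.

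\begin{itemize}
\item[(F1)] If $\n$ is the vector space direct sum of subalgebras $\n'$ and $\n''$, then $U=U(\n')\oplus U\n''$.
\item[(F2)] For any scalars $h_0,h_1$, left multiplication extends to an action of $\g$ on $U$ in which $H_i$ acts on $U_\gamma$ by $h_i+\langle\alpha_i,\gamma\rangle$ and $F_i$ lowers degree by $\alpha_i$. This is the lowest weight Verma module \cite[\S9.2]{Kac}.
\item[(F3)] An $\mathfrak{sl}_2$-module on which $H$ is diagonalizable and $E,F$ are locally nilpotent is a sum of finite dimensional modules \cite[\S3.6]{Kac}. Hence, for each integer $q>0$, $E^q$ maps the $(-q)$-eigenspace of $H$ onto the $q$-eigenspace.
\end{itemize}

Throughout we fix $\beta=n\alpha_0+m\alpha_1$ with $m,n\geq1$. Since $\lambda+\lambda^{-1}=r$, we have $\langle\beta,\beta\rangle=2(n-\lambda m)(n-\lambda^{-1}m)$. Thus
\begin{equation}\label{eq:cone}
\langle\beta,\beta\rangle<0\quad\text{if and only if}\quad\lambda^{-1}<n/m<\lambda .
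\end{equation}
Imaginary roots satisfy $\langle\beta,\beta\rangle\leq0$, and $\lambda$ is irrational, so the inequalities in \eqref{eq:cone} hold whenever $\beta$ is an imaginary root.

\subsection{Paths}
For a sequence $\bfa=(a_1,a_2,\ldots)$ of non-negative integers, put
\[
\beta_0=0,\qquad \beta_k=a_1\alpha_1+a_2\alpha_2+\cdots+a_k\alpha_k .
\]
We say $\bfa$ has \emph{weight} $\beta$ if $\beta_k=\beta$ for all large $k$.

A \emph{path} is a word with $m$ ones and $n$ zeros. We draw it from $(0,0)$ to $(n,m)$, with $1$ as a step up and $0$ as a step right. Each path can be written uniquely as $1^{a_1}0^{a_2}1^{a_3}\cdots$ with $a_1\geq0$, with $a_2,\ldots,a_N>0$, and with $a_k=0$ for $k>N$. We identify the path with its sequence $\bfa$ of \emph{edge lengths}, which has weight $\beta$. Paths are ordered by comparing these sequences lexicographically.

Define a linear function by
\[
\theta(x\alpha_0+y\alpha_1)=mx-ny .
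\]
A path is a \emph{rational Dyck path} if it stays weakly above the diagonal. The $\beta_k$ are its corners, so this means $\theta(\beta_k)\leq0$ for all $k$.

\section{Root multiplicities from PBW and essential paths}\label{sec:PBW}

\subsection{Essential paths}\label{ss:essential}
Let $\n'$ be the sum of the positive root spaces $\g_\gamma$ with $\theta(\gamma)\leq0$, and let $\n''$ be the sum of those with $\theta(\gamma)>0$. Both are subalgebras. Consider the graded $U$-module
\[
V=U/U\n'',
\]
and let $v$ be the image of $1$. By (F1), $V\cong U(\n')$ as a graded vector space. Since $\g_\beta\subset\n'$, this gives
\begin{equation}\label{eq:V}
m_\beta\leq\dim V_\beta,\qquad\text{and}\qquad V_\gamma=0\ \text{ whenever }\ \theta(\gamma)>0 .
\end{equation}

For a path $\bfa$ let $E_\bfa=\cdots E_3^{a_3}E_2^{a_2}E_1^{a_1}$, so that the first step of the path acts first. The finitely many vectors $E_\bfa v$ span $V_\beta$.

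\begin{Definition}
A path $\bfa$ is \emph{essential} if $E_\bfa v$ is not in the span of the vectors $E_\bfb v$ with $\bfb>\bfa$.
\end{Definition}

The vectors $E_\bfa v$ with $\bfa$ essential form a basis of $V_\beta$. So, by \eqref{eq:V}, there are at least $m_\beta$ essential paths.

\subsection{A reflection lemma}

\begin{Lemma}\label{lem:reflect}
Let $\{i,j\}=\{0,1\}$, let $a\geq0$, and let $u$ be a vector in a $U$-module with $E_i^{a+1}u=0$. If $U_{b\alpha_j+c\alpha_i}E_i^au\neq0$, then $U_{b\alpha_j+c'\alpha_i}u\neq0$ for some $c'\leq rb-c$.
\end{Lemma}

\begin{proof}
Put $q=a+2c-rb$. If $q\leq0$ then $c'=a+c$ works, so assume $q>0$.

Make $U$ into a $\g$-module as in (F2), with $h_i=-a$ and $h_j=0$. The vector $E_i^{a+1}$ is killed by $F_j$, which commutes with $E_i$. It is also killed by $F_i$, since $F_i\cdot E_i^t=t(a+1-t)E_i^{t-1}$. Hence $M=U/UE_i^{a+1}$ is a $\g$-module.

On $M$ the operator $F_i$ is locally nilpotent because it lowers degree. The operator $E_i$ is locally nilpotent as well. Indeed, by the Serre relation the derivation $\ad_{E_i}$ is locally nilpotent on $U$, so for any $X\in U$ and all large $N$,
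\[
E_i^NX=\sum_t\binom Nt\big(\ad_{E_i}^tX\big)E_i^{N-t}\in UE_i^{a+1}.
\]

Now $H_i$ acts on $M_{b\alpha_j+t\alpha_i}$ by $2t-rb-a$. This is $q$ for $t=a+c$, and $-q$ for $t=rb-c$. Applying (F3) to the $\mathfrak{sl}_2$-module $\bigoplus_tM_{b\alpha_j+t\alpha_i}$ gives
\[
U_{b\alpha_j+(a+c)\alpha_i}\subset E_i^q\,U_{b\alpha_j+(rb-c)\alpha_i}+UE_i^{a+1}.
\]
The left side does not annihilate $u$, while $UE_i^{a+1}$ does. So $c'=rb-c$ works.
\end{proof}

\subsection{Key observation}
The next definition lists everything we need to know about essential paths. One can think of $P_k$ as the set of displacements that are available after the $k$th corner.

\begin{Definition}
A sequence $\bfa$ of weight $\beta$ is \emph{admissible} if there are subsets $P_0,P_1,P_2,\ldots$ of $Q_+$ such that:
\begin{itemize}
\item[(P1)] $\beta_\ell-\beta_k\in P_k$ whenever $0\leq k\leq\ell$.
\item[(P2)] $\theta(\beta_k+\gamma)\leq0$ for all $k\geq0$ and $\gamma\in P_k$.
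\item[(P3)] If $k\geq1$ and $b\alpha_{k+1}+c\alpha_k\in P_k$, then $b\alpha_{k+1}+c'\alpha_k\in P_{k-1}$ for some $c'\leq rb-c$.
\end{itemize}
\end{Definition}

\begin{Proposition}\label{prop:key}
Essential paths are admissible. In particular, $m_\beta$ is at most the number of admissible paths.
\end{Proposition}

\begin{proof}
Let $\bfa$ be essential. Put $v_0=v$ and $v_k=E_k^{a_k}v_{k-1}$, and consider the graded module
\[
W=V\Big/\sum_{k\geq1}UE_kv_k .
\]
The degree $\beta$ part of $UE_kv_k$ is spanned by vectors $E_\bfb v$, where $\bfb$ has the same first $k-1$ edges as $\bfa$ and a longer $k$th edge. Every such $\bfb$ is greater than $\bfa$. Therefore $E_\bfa v$ is non-zero in $W$, and hence so is every $v_\ell$. Let
\[
P_k=\{\gamma\in Q_+ : U_\gamma v_k\neq0\text{ in }W\}.
\]
Then (P1) holds because $v_\ell\in U_{\beta_\ell-\beta_k}v_k$, and (P2) follows from \eqref{eq:V}. Since $E_k^{a_k+1}v_{k-1}=0$ in $W$, (P3) is Lemma \ref{lem:reflect} with $u=v_{k-1}$ and $a=a_k$.
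\end{proof}

\section{The bounds}\label{sec:bounds}

\subsection{The Dyck condition}\label{ss:Dyck}
If $\bfa$ is admissible then $\beta_\ell\in P_0$ by (P1), so $\theta(\beta_\ell)\leq0$ for all $\ell$ by (P2). Thus admissible paths are rational Dyck paths.

\subsection{Ratios of consecutive edges}
Assume in this subsection that $\langle\beta,\beta\rangle<0$, and define
\[
\mu_1=\frac nm,\qquad\mu_{k+1}=r-\frac1{\mu_k}.
\]
The map $t\mapsto r-1/t$ is increasing for $t>0$, and it fixes $\lambda^{-1}$ and $\lambda$. So \eqref{eq:cone} gives $\lambda^{-1}<\mu_k<\lambda$ for all $k$.

\begin{Theorem}\label{th:ratio}
Assume $\langle\beta,\beta\rangle<0$. Every admissible sequence satisfies
\begin{equation}\label{eq:ratio}
a_{k+1}\leq\mu_ka_k\leq\frac{r+\sqrt{r^2-4}}2\,a_k\qquad\text{for all }k\geq1 .
\end{equation}
Consequently, if $\beta=n\alpha_0+m\alpha_1$ is an imaginary root, then $m_\beta$ is at most the number of rational Dyck paths from $(0,0)$ to $(n,m)$ that satisfy \eqref{eq:ratio}.
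\end{Theorem}

\begin{proof}
We show by induction on $k\geq1$ that
\begin{equation}\label{eq:ind}
x\alpha_k+y\alpha_{k+1}\in P_{k-1}\quad\text{implies}\quad y\leq\mu_kx .
\end{equation}
For $k=1$ this is (P2). Assume it holds for $k$, and let $b\alpha_{k+1}+c\alpha_{k+2}\in P_k$. Since $\alpha_{k+2}=\alpha_k$, (P3) gives $c'\alpha_k+b\alpha_{k+1}\in P_{k-1}$ with $c'\leq rb-c$. Hence
\[
b\leq\mu_kc'\leq\mu_k(rb-c).
\]
As $\mu_k>0$, this rearranges to $c\leq\mu_{k+1}b$, which completes the induction.

By (P1), $a_k\alpha_k+a_{k+1}\alpha_{k+1}\in P_{k-1}$, so \eqref{eq:ind} gives \eqref{eq:ratio}. The bound on $m_\beta$ follows from Proposition \ref{prop:key} and \S\ref{ss:Dyck}.
\end{proof}

\begin{Example}
Take $r=3$ and $\beta=3\alpha_0+4\alpha_1$, which has multiplicity $4$. The rational Dyck paths are
\[
1^40^3,\quad1^30^210,\quad1^3010^2,\quad1^201010,\quad1^201^20^2 .
\]
All five satisfy $a_{k+1}\leq\lambda a_k$, as noted in \cite[Example 4.6]{Tin}. But $\mu_2=5/3$, and the last path has $a_3/a_2=2$. So the bound in Theorem \ref{th:ratio} is exact for this root.
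\end{Example}

\subsection{Further restrictions}\label{ss:more}
Tingley's second family of inequalities comes from a single use of (P3). In the sums below the indices go up in steps of two, and $a_1+\cdots+a_{2x-3}$ is zero if $x=1$.

\begin{Theorem}\label{th:more}
Every admissible sequence satisfies, for all $1\leq x\leq y$,
\begin{multline}\label{eq:more}
m(a_2+\cdots+a_{2y})\\
\leq n\big(a_1+\cdots+a_{2x-3}+r(a_{2x}+\cdots+a_{2y})-(a_{2x+1}+\cdots+a_{2y+1})\big).
\end{multline}
Consequently, if $\beta$ is an imaginary root, then $m_\beta$ is at most the number of rational Dyck paths from $(0,0)$ to $(n,m)$ that satisfy both \eqref{eq:ratio} and \eqref{eq:more}.
\end{Theorem}

\begin{proof}
Let $b=a_{2x}+\cdots+a_{2y}$ and $c=a_{2x+1}+\cdots+a_{2y+1}$. By (P1),
\[
b\alpha_0+c\alpha_1=\beta_{2y+1}-\beta_{2x-1}\in P_{2x-1}.
\]
By (P3), $b\alpha_0+c'\alpha_1\in P_{2x-2}$ for some $c'\leq rb-c$. Then (P2) says
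\[
m(a_2+\cdots+a_{2y})\leq n(a_1+\cdots+a_{2x-3}+c'),
\]
and \eqref{eq:more} follows. The bound on $m_\beta$ follows from Proposition \ref{prop:key}, \S\ref{ss:Dyck} and Theorem \ref{th:ratio}.
\end{proof}

In \cite[Theorem 4.9]{Tin} this inequality is written as a fraction. The left side of \eqref{eq:more} is positive, so the right side is too, and dividing gives that form.

\begin{Example}
Take $r=3$ and $\beta=16\alpha_0+15\alpha_1$. By the computations of Tingley and Williams \cite[Example 4.10 and Appendix]{Tin}, $m_\beta=815214$, while $815215$ Dyck paths satisfy \eqref{eq:more} and $a_{k+1}\leq\lambda a_k$. One of these is $1^{10}0^31^50^{13}$. Here $\mu_1=16/15$, $\mu_2=33/16$ and $\mu_3=83/33<13/5$, so that path violates \eqref{eq:ratio}. The bound in Theorem \ref{th:more} is therefore exact for this root.
\end{Example}

\section{Relation with quiver varieties}\label{sec:quiver}

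It remains to prove the parts of \cite[Theorems 4.3 and 4.9]{Tin} that are about modules and components. We first recall the terminology of that paper.

A module for the preprojective algebra is a finite dimensional space $T=T_0\oplus T_1$ with maps $x_1,\ldots,x_r\colon T_0\to T_1$ and $y_1,\ldots,y_r\colon T_1\to T_0$, called arrows, such that $\sum_tx_ty_t=0$ and $\sum_ty_tx_t=0$. We consider only nilpotent modules, meaning that all long enough products of arrows vanish. Write $\dim T=(\dim T_0)\alpha_0+(\dim T_1)\alpha_1$. A module of dimension $\beta$ is \emph{stable} if $\theta(\dim S)\leq0$ for every submodule $S$.

Define submodules $0=T^0\subset T^1\subset\cdots$ by letting $T^k/T^{k-1}$ be the space of vectors of $T/T^{k-1}$ that lie at vertex $k\bmod2$ and are killed by all arrows. By nilpotence $T^k=T$ for large $k$. The \emph{string data} of $T$ is the sequence $\bfa$ with $\dim T^k/T^{k-1}=a_k\alpha_k$.

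The quiver variety is the variety of nilpotent module structures on a fixed graded space of dimension $\beta$. An irreducible component is called stable if its generic point is stable, and its string data is that of its generic point \cite[\S3]{Tin}.

\begin{Theorem}\label{th:geom}
The string data of a stable module, or of a stable irreducible component, of dimension $\beta$ is admissible. Hence it satisfies the Dyck condition and \eqref{eq:more}, and it satisfies \eqref{eq:ratio} if $\langle\beta,\beta\rangle<0$.
\end{Theorem}

\begin{proof}
By passing to a generic point, it suffices to consider a stable module $T$. Let $P_k$ be the set of dimension vectors of submodules of $T/T^k$. The submodules $T^\ell/T^k$ give (P1). Taking preimages in $T$ and using stability gives (P2).

For (P3) we use the rank count from \cite[Lemma 4.2]{Tin}. Assume $k$ is odd; for even $k$, interchange the two vertices. Take a submodule of $T/T^k$ of dimension $b\alpha_0+c\alpha_1$, and let $S$ be its preimage in $T/T^{k-1}$. The maps
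\[
S_1\xrightarrow{\ f=(y_1,\ldots,y_r)\ }S_0^{\oplus r}\xrightarrow{\ g=x_1+\cdots+x_r\ }S_1
\]
satisfy $gf=0$. The kernel of $f$ is $T^k/T^{k-1}$, so $f$ has rank $c$. Hence $g$ has rank $c'\leq rb-c$, and $S_0\oplus\im g$ is a submodule of $T/T^{k-1}$ of dimension $b\alpha_0+c'\alpha_1$.
\end{proof}

\section{Variations}\label{sec:variations}

Nothing in this section is needed for the results above.

\subsection{Avoiding $\mathfrak{sl}_2$}
For the multiplicity bound in Theorem \ref{th:ratio} alone, one can replace (F2) and (F3) by counting zeros of a polynomial. The Dyck condition follows directly from $v_\ell\neq0$ and \eqref{eq:V}, and the proof of \eqref{eq:ratio} uses (P1) only for $\ell=k+2$. So it is enough to work with the smaller sets
\[
P_k=\{b\alpha_{k+1}+c\alpha_k : E_k^cE_{k+1}^bv_k\neq0\text{ in }W\}.
\]
To check (P3), take an element $b\alpha_{k+1}+c\alpha_k$ of $P_k$, write $a=a_k$, and consider
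\[
p(s)=E_k^{a+c-s}E_{k+1}^bE_k^sv_{k-1}\in W,\qquad s=0,1,\ldots,a+c .
\]
The Serre relation gives $\ad_{E_k}^{rb+1}(E_{k+1}^b)=0$, so the finite differences of $p$ of order $rb+1$ vanish. Thus $p$ agrees with a vector-valued polynomial of degree at most $rb$. Since $p(a)\neq0$, it has at most $rb$ zeros, and $c$ of them are $a+1,\ldots,a+c$. So at most $rb-c$ of the points $0,\ldots,a$ are zeros, and the least $s\geq0$ with $p(s)\neq0$ satisfies $s\leq rb-c$. For this $s$ we have $b\alpha_{k+1}+s\alpha_k\in P_{k-1}$.

\subsection{Non-symmetric types}
Suppose instead that $[H_i,E_j]=-r_iE_j$ for $i\neq j$, where $r_0$ and $r_1$ are positive integers, and read the subscript of $r$ modulo $2$. The proof of Lemma \ref{lem:reflect} works with $r_i$ in place of $r$. So Proposition \ref{prop:key} holds with $r_k$ in (P3).

Let $\beta$ be a positive imaginary root, let $s_k$ be the reflection in $\alpha_k$, and write
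\[
s_{k-1}\cdots s_1\beta=d_k\alpha_k+d_{k+1}\alpha_{k+1}.
\]
Then $d_1=m$, $d_2=n$ and $d_{k+2}=r_kd_{k+1}-d_k$. The Weyl group preserves the set of positive imaginary roots \cite[Proposition 5.2]{Kac}, and none of these is a multiple of a simple root, so all $d_k$ are positive. The ratios $\mu_k=d_{k+1}/d_k$ are therefore positive and satisfy $\mu_{k+1}=r_k-1/\mu_k$, and the proofs in \S\ref{sec:bounds} apply as written. We conclude that $m_\beta$ is at most the number of rational Dyck paths that satisfy $d_ka_{k+1}\leq d_{k+1}a_k$ for all $k$, and also \eqref{eq:more} with $r_1$ in place of $r$.

\end{document}
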